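\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Lo}{\mathscr{L}_0}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of a Tikhonov-type theorem]{On boundary regularity in cylinders for Ole\u{\i}nik--Radkevi\v{c} operators:\\ a short proof of the Tikhonov-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35H10; 35K65; 35J70; 31D05}
\keywords{Perron--Wiener solution, regular boundary point, cylindrical domain, harmonic space}

\begin{document}

\begin{abstract}
Let $\Lo$ be a non totally degenerate second order operator of Ole\u{\i}nik--Radkevi\v{c} type, and let $\LL=\Lo-\partial_t$. By a theorem of Kogoj, a lateral boundary point $(x_0,t_0)$ of a cylinder $\Omega\times{]0,T[}$ is $\LL$-regular exactly when $x_0$ is $\Lo$-regular for $\Omega$.

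We give a short proof based on the minimum principle. The main step is that, for suitable boundary data, the minimum over $t$ of an upper function for $\LL$ is an upper function for $\Lo$.

As an application, we also cover the case in which $\LL$ is not hypoelliptic, which the rank condition on $\Lo$ does not exclude.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\R^N$ be open, $N\ge2$. This note concerns the operators
\[
\Lo=\sum_{i,j=1}^N\partial_{x_i}(a_{ij}\partial_{x_j})+\sum_{j=1}^N b_j\partial_{x_j}
\quad\text{in }X,
\qquad
\LL=\Lo-\partial_t\quad\text{in }X\times\R,
\]
under the hypotheses of Kogoj \cite{K}:
\begin{itemize}
\item[(H1)] the coefficients are real and smooth, the matrix $(a_{ij})$ is symmetric and positive semidefinite, and $\inf_X a_{11}>0$;
\item[(H2)] the vector fields $X_i=\sum_j a_{ij}\partial_{x_j}$, $1\le i\le N$, and $X_0=\sum_j b_j\partial_{x_j}$ generate a Lie algebra of rank $N$ at each point of $X$.
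\end{itemize}

Throughout, $\Omega$ is a bounded open set with $\overline\Omega\subseteq X$, and $\OO=\Omega\times{]0,T[}$ with $0<T<\infty$. Given $\varphi\in C(\partial\Omega)$ and $\psi\in C(\partial\OO)$, we write $H_\varphi$ and $K_\psi$ for the Perron--Wiener solutions of
\[
\begin{cases}\Lo u=0&\text{in }\Omega,\\ u=\varphi&\text{on }\partial\Omega,\end{cases}
\qquad\text{and}\qquad
\begin{cases}\LL U=0&\text{in }\OO,\\ U=\psi&\text{on }\partial\OO.\end{cases}
\]
A point $x_0\in\partial\Omega$ is \emph{$\Lo$-regular} for $\Omega$ if $H_\varphi(x)\to\varphi(x_0)$ as $x\to x_0$, for all such $\varphi$. A point $z_0\in\partial\OO$ is \emph{$\LL$-regular} for $\OO$ if $K_\psi(z)\to\psi(z_0)$ as $z\to z_0$, for all such $\psi$.

We give a simpler proof of the following result, which is \cite[Theorem 1.1]{K}.

\begin{theorem}\label{main}
Let $x_0\in\partial\Omega$ and $0<t_0<T$. The point $z_0=(x_0,t_0)$ is $\LL$-regular for $\OO$ if and only if $x_0$ is $\Lo$-regular for $\Omega$.
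\end{theorem}

For the heat equation the result goes back to Tikhonov \cite{T}; see also Fulks \cite{F} and Babu\v{s}ka and V\'yborn\'y \cite{BV}. Variable coefficients were treated by Chan and Young \cite{CY} and by Arendt \cite{A}, and abstract $\beta$-harmonic spaces by Negrini \cite{N}. The $p$-parabolic version is due to Kilpel\"ainen and Lindqvist \cite[Theorem 6.5]{KL}; see also Bj\"orn, Bj\"orn, Gianazza and Parviainen \cite[Theorem 3.9]{BBGP}. These last two proofs draw on existence and regularity theorems for quasilinear elliptic equations, as explained in \cite[Remark 4.3]{BB}.

The proof in \cite{K} applies Bouligand's barrier criterion to both operators. Its main part is the passage from $\LL$ to $\Lo$, for which a barrier decreasing in time is constructed (Lemma 3.2 there). The construction requires a strict subsolution with a single zero, a parabolic minimum principle, a gluing result across a time level, and a monotonicity result for Perron solutions with semicontinuous data (Lemma 2.1, Propositions 2.2 and 2.3, and Lemma 3.1 there).

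We use none of these results, nor Bouligand's criterion. To pass from $\LL$ to $\Lo$ we minimize an upper function over $t$, and check from the definition that the minimum is an upper function for $\Lo$. This gives $H_\varphi\le K_\psi$ for a suitable continuous $\psi$, and regularity follows at once. The only link between the operators used here is that $\LL h=\Lo h$ for smooth $h=h(x)$. The direction of time plays no role.

Our proof of the other implication is classical in spirit. It adds an explicit function to a strict stationary supersolution, as is done in \cite{KL,BBGP}, and it uses the standard function $e^{\lambda x_1}$, as in \cite{KP}. Comparing stationary and evolution Perron solutions is also an old idea (cf.\ \cite{KL}), and minimizing a supersolution over a parameter is familiar from viscosity theory. What we propose is the use of that minimization in Lemma \ref{min}. We have not met it in this context, although we have not been able to consult the older papers, \cite{BV,N} in particular.

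Section 2 fixes the definitions and states the textbook facts we rely on. Section 3 contains two lemmas, from which Theorem \ref{main} is deduced in Section 4. These three sections are set, like \cite{K}, in harmonic spaces. In Section 5 we show that (H1) and (H2) do not always provide a harmonic space for $\LL$, and that our proof covers that case as well.

\section{The harmonic spaces of $\Lo$ and $\LL$}

\subsection{Definitions}
Let $\PP$ be either $\Lo$ or $\LL$. All open sets below have compact closure in $X$ or in $X\times\R$, respectively. A function is \emph{$\PP$-harmonic} if it is a smooth solution of $\PP h=0$. An open set $V$ is \emph{regular} if each $f\in C(\partial V)$ has a unique extension $h\in C(\overline V)$ that is $\PP$-harmonic in $V$, and $h\ge0$ whenever $f\ge0$.

Let $D$ be open. A lower semicontinuous function $u:D\to{]-\infty,\infty]}$, finite on a dense set, is \emph{$\PP$-superharmonic} if
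\begin{equation}\label{super}
h\le u\ \text{ on }\partial V\quad\Longrightarrow\quad h\le u\ \text{ in }V
\end{equation}
whenever $V$ is regular, $\overline V\subseteq D$, and $h\in C(\overline V)$ is $\PP$-harmonic in $V$. It is an \emph{upper function} for $f\in C(\partial D)$ if, in addition,
\[
\liminf_{D\ni y\to\xi}u(y)\ge f(\xi)\qquad\text{for all }\xi\in\partial D.
\]
By definition, $H_\varphi$ and $K_\psi$ are the pointwise infima of the upper functions for $\varphi$ in $\Omega$ and for $\psi$ in $\OO$, respectively.

We say that $\PP$ \emph{defines a harmonic space} if the following axioms hold on each of our open sets. An increasing limit of harmonic functions is harmonic when it is finite on a dense set; the regular sets form a basis of the topology; the nonnegative continuous superharmonic functions separate points. Constants are harmonic in any case. The additional axiom (A5) of \cite{K} will not be needed.

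By the hypoellipticity theorem of \cite{OR} and by \cite[Section 3]{KP}, which builds on \cite{B}, the operator $\Lo$ defines a harmonic space. For the same reason so does $\LL$, whenever $X_1,\dots,X_N,X_0-\partial_t$ generate a Lie algebra of rank $N+1$ everywhere. Until Section 5 we work in the setting of \cite{K}, in which both operators define harmonic spaces.

\subsection{Three standard facts}
We quote only the following; see \cite[Chapter 6]{BLU} and, for (P1), \cite[Section 2.3]{KP}.
\begin{itemize}
\item[(P1)] If $u\in C^2(D)$ and $\PP u\le0$, then $u$ is $\PP$-superharmonic.
\item[(P2)] Let $u$ be $\PP$-superharmonic in $D$, let $V\subseteq D$ be open, and let $v\in C^2(V)$ satisfy $\PP v\ge0$. If $\liminf_{V\ni y\to\xi}(u-v)(y)\ge0$ for all $\xi\in\partial V$, then $u\ge v$ in $V$.
\item[(P3)] For $\varphi\in C(\partial\Omega)$, the function $H_\varphi$ is $\Lo$-harmonic and $H_\varphi\ge-H_{-\varphi}$.
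\end{itemize}
Property (P1) comes from the classical weak maximum principle, and (P2) is the minimum principle for the superharmonic function $u-v$. Property (P3) is Perron's theorem, together with the fact that the lower Perron solution does not exceed the upper one.

\section{Two preliminary results}

The first lemma leads from $\LL$ to $\Lo$, and the second from $\Lo$ to $\LL$.

\begin{lemma}\label{min}
Let $\varphi\in C(\partial\Omega)$, $\psi\in C(\partial\OO)$ and $M\in\R$ satisfy
\[
\psi(x,t)\ge\varphi(x)\ \text{ on }\partial\Omega\times[0,T],
\qquad
\psi=M\ \text{ on }\overline\Omega\times\{0,T\}.
\]
Then $H_\varphi(x)\le K_\psi(x,t)$ for all $(x,t)\in\OO$.
\end{lemma}

\begin{proof}
Let $U$ be an upper function for $\psi$. Setting $U=\psi$ on $\partial\OO$ makes it lower semicontinuous on the compact set $\overline\OO$. Define
\[
u(x)=\min_{0\le t\le T}U(x,t),\qquad x\in\overline\Omega.
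\]
Then $-\infty<u\le M$, and $u\ge\varphi$ on $\partial\Omega$. Also, $u$ is lower semicontinuous on $\overline\Omega$, since $\{u\le c\}$ is the projection of the compact set $\{U\le c\}$.

We check \eqref{super}. Let $V$ be open with $\overline V\subseteq\Omega$, and let $h\in C(\overline V)$ be $\Lo$-harmonic in $V$ with $h\le u$ on $\partial V$. Comparison with the constant $M$ gives $h\le M$ in $\overline V$. Hence
\[
h(x)\le U(x,t)
\]
on the whole boundary of $V\times{]0,T[}$: on the lateral part because $h\le u$, and on the two bases because $U=M$ there. Since $\LL h=\Lo h=0$, by (P2) the inequality also holds inside. Minimizing over $t$, we get $h\le u$ in $V$.

Thus $u|_\Omega$ is an upper function for $\varphi$, and so $H_\varphi(x)\le u(x)\le U(x,t)$ in $\OO$. Now take the infimum over $U$.
\end{proof}

\begin{lemma}\label{bar}
Let $x_0$ be $\Lo$-regular for $\Omega$, and let $z_0=(x_0,t_0)$ with $0<t_0<T$. There is $B\in C^\infty(\OO)$ such that
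\[
\LL B\le0,\qquad B(z)\ge|z-z_0|^2,\qquad \lim_{z\to z_0}B(z)=0.
\]
\end{lemma}

\begin{proof}
By (H1), for large $\lambda$,
\[
\Lo e^{\lambda x_1}=\Big(\lambda^2a_{11}+\lambda b_1+\lambda\sum_i\partial_{x_i}a_{i1}\Big)e^{\lambda x_1}>0
\quad\text{on }\overline\Omega.
\]
So a large positive multiple $w$ of $e^{\lambda x_1}$ satisfies $\Lo w\ge\max_{\overline\OO}\big|\LL(|z-z_0|^2)\big|$. By (P2), $w$ lies below every upper function for $w|_{\partial\Omega}$, that is, $H_w\ge w$. Moreover, $\Lo H_w=0$ by (P3), and $H_w-w\to0$ at $x_0$ by regularity. Therefore
\[
B(z)=|z-z_0|^2+H_w(x)-w(x),\qquad z=(x,t),
\]
has the three properties.
\end{proof}

\section{Proof of Theorem \ref{main}}

We treat the two implications in turn.

\medskip
\noindent(1) \emph{Regularity of $x_0$ implies regularity of $z_0$.}

Let $\psi\in C(\partial\OO)$ and $\eps>0$. Choose $C>0$ such that
\[
|\psi(z)-\psi(z_0)|\le\eps+C|z-z_0|^2\quad\text{on }\partial\OO,
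\]
and take $B$ from Lemma \ref{bar}. By (P1), $\psi(z_0)+\eps+CB$ is an upper function for $\psi$. By (P2), $\psi(z_0)-\eps-CB$ lies below every upper function for $\psi$. Hence
\[
|K_\psi-\psi(z_0)|\le\eps+CB\quad\text{in }\OO.
\]
Letting $z\to z_0$ and then $\eps\to0$ shows that $K_\psi(z)\to\psi(z_0)$.

\medskip
\noindent(2) \emph{Regularity of $z_0$ implies regularity of $x_0$.}

Let $\varphi\in C(\partial\Omega)$ and $M=\max\varphi$. Take a continuous $\chi:[0,T]\to[0,1]$ with $\chi(0)=\chi(T)=0$ and $\chi(t_0)=1$, and define $\psi\in C(\partial\OO)$ by
\[
\psi(x,t)=
\begin{cases}
\chi(t)\varphi(x)+(1-\chi(t))M&\text{on }\partial\Omega\times[0,T],\\
M&\text{on }\overline\Omega\times\{0,T\}.
\end{cases}
\]
Lemma \ref{min} and the regularity of $z_0$ give
\[
\limsup_{x\to x_0}H_\varphi(x)\le\lim_{x\to x_0}K_\psi(x,t_0)=\psi(z_0)=\varphi(x_0).
\]
The same holds with $-\varphi$ in place of $\varphi$. So, by (P3),
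\[
\liminf_{x\to x_0}H_\varphi(x)\ge-\limsup_{x\to x_0}H_{-\varphi}(x)\ge\varphi(x_0).
\]
Thus $x_0$ is $\Lo$-regular, and the theorem is proved. \qed

\section{An application to non-hypoelliptic evolution operators}

It is stated in \cite{K} that (H1) and (H2) make $\LL$ hypoelliptic and provide it with a harmonic space. This can fail. The operator $\Lo=\partial_{x_1}^2+\partial_{x_2}$ in $\R^2$ satisfies both hypotheses, but every continuous function of $x_2+t$ is a distributional solution of $\LL U=0$.

In this example $\LL$ has no nonempty regular open set. Suppose $V$ were one, and choose $c$ so that $s=x_2+t-c$ vanishes at a point of $V$. The $\LL$-harmonic function with boundary values $|s|$ would lie between the smooth solutions $\sqrt{s^2+\eps^2}-\eps$ and $\sqrt{s^2+\eps^2}$, for all $\eps>0$. It would then equal $|s|$, which is not smooth.

For such an operator \eqref{super} is an empty condition, and $K_\psi$ needs a definition that does not refer to regular sets. We use the customary one, by comparison with classical subsolutions. Call a lower semicontinuous $U:\OO\to{]-\infty,\infty]}$, finite on a dense set, \emph{$\LL$-superharmonic} if it has the comparison property in (P2) for all open $V\subseteq\OO$ and all $v\in C^2(V)$ with $\LL v\ge0$. Define upper functions and $K_\psi$ as before.

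When $\LL$ defines a harmonic space, this changes nothing. Indeed, the old definition implies the new one by (P2), and the new one implies \eqref{super} on taking $v=h$.

In general, (P2) now holds for $\LL$ by definition. To check (P1), let $U\in C^2(\OO)$ satisfy $\LL U\le0$, and let $V$ and $v$ be as in (P2) with $u=U$. For $\eps>0$, the function $F=U-v+\eps t$ satisfies $\LL F<0$ in $V$ and has nonnegative lower limits on $\partial V$. If $F$ were negative somewhere, it would attain its minimum in $V$. At that point $\LL F=\sum a_{ij}\partial_{x_i}\partial_{x_j}F\ge0$, a contradiction. So $F\ge0$, and letting $\eps\to0$ gives $U\ge v$.

Sections 3 and 4 use nothing about $\LL$-superharmonic functions except lower semicontinuity, (P1) and (P2). With this definition, therefore, \emph{Theorem \ref{main} holds for every $\Lo$ satisfying \textup{(H1)} and \textup{(H2)}, whether or not $\LL$ is hypoelliptic.}

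\end{document}
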